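\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}[1]{\smallskip\noindent\textbf{\underline{#1}}\ }

\begin{document}
\title{Parallel Graph Coloring Below Twice the Degeneracy\\ with Linear Work and Polylogarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph of degeneracy $d$ can be colored sequentially with $d+1$ colors, but known algorithms of polylogarithmic depth guarantee only about $2d$. They color along an approximate degeneracy ordering, and approximating the degeneracy within a factor below $2$ is P-hard. We show that coloring itself has no barrier at $2$. For every fixed $\eps>0$, we give a randomized algorithm with $O(n+m)$ expected work that, with high probability, has $O(\log^2 n)$ depth and uses at most $(3/2+\eps)d+O(\log n)$ colors. More precisely, it uses $(1+\eps)(\mu+\kappa/2)+O(\log n)$ colors, where $\mu$ is the largest edge-to-vertex ratio of a subgraph and $\kappa$ is the largest degeneracy of a neighborhood. Neither coefficient in $\mu+\kappa/2$ can be lowered, whatever the running time. The key idea is to run local search on many independent sets of a sparse random sample, and to analyze these sets in pairs.
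\end{abstract}

\section{Introduction}

A \emph{coloring} of a graph assigns different colors to adjacent vertices. For graphs with uneven degrees, the usual benchmark for the number of colors is the \emph{degeneracy} $d$. The smallest-last heuristic of Matula and Beck~\cite{MB} achieves $d+1$ colors in linear time, but it removes vertices one at a time.

Parallel algorithms instead remove, in one step, all vertices whose degree is not much above the average. This takes $O(\log n)$ steps and loses a factor of $2$. Barenboim and Elkin~\cite{BE} used such peeling to obtain $(2+\eps)\alpha+1$ colors in the distributed setting, where $\alpha\le d$ is the arboricity. Ghaffari and Lymouri~\cite{GL} reduced the number of rounds, and Aboulker et al.~\cite{ABBE} reached $2\alpha$ colors. In shared memory, Besta et al.~\cite{Besta} compute the ordering with a routine called ADG. Their algorithms JP-ADG and DEC-ADG have linear work and use $2(1+\eps)d+1$ and $(2+\eps)d$ colors, respectively; the latter has depth $O(\log d\log^2n)$.

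\emph{We know of no algorithm of polylogarithmic depth that guarantees a factor below $2$ on general graphs, even with polynomial work and for large $d$.} A better ordering is unlikely to help. Anderson and Mayr~\cite{AM} proved that the degeneracy cannot be approximated in NC within a constant factor below $2$, unless $\mathrm{P}=\mathrm{NC}$.

We pass the factor $2$ without computing a better ordering. Let $\mu$ be the largest edge-to-vertex ratio of a subgraph, and let $\kappa$ be the largest degeneracy of the neighborhood of a vertex. Once $d\ge C\log n$, our algorithm \textbf{NIB-SWAP} uses at most
\[
(1+\eps)(\mu+\kappa/2)
\]
colors (Theorem~\ref{thm:main}). As $\kappa\le d$, the quantity $\mu+\kappa/2$ is at most the midpoint of the sequential bound $d$ and the peeling bound $2\mu$. In particular, it is at most $3d/2$.

The gain has a simple origin, which goes back to Fajtlowicz~\cite{Faj}. Take a maximal independent set that cannot be enlarged by exchanging one vertex for two. Every outside vertex has two neighbors in it, except for one clique of ``private'' neighbors per member. To turn this into a coloring, we must cover all vertices equally often. This requires weights, and weights destroy the clique structure. Our main tool is an inequality that restores the count, for arbitrary weights, when \emph{two} locally optimal sets are compared with each other.

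Our contributions are as follows.
\begin{itemize}
\item A constant-depth local search (SWAP) that covers most vertices of a bounded-degree graph evenly by independent sets, analyzed by the two-set inequality (Section~\ref{sec:multi}).
\item A coloring algorithm (NIB-SWAP) with linear work, $O(\log^2n)$ depth, and $(3/2+\eps)d+O(\log n)$ colors (Section~\ref{sec:col}).
\item Examples showing that $\mu+\kappa/2$ is tight (Section~\ref{sec:cmp}).
\end{itemize}
We do not reach $(1+\eps)d$ colors on all graphs, and for $d=o(\log n)$ our guarantee remains $(2+\eps)\mu+1$. The hidden constants grow very quickly with $1/\eps$, so the result is a theoretical one.

\section{Fundamental Concepts}

\subsection{Graph Model and Notation}

The input is a simple graph $G=(V,E)$ with $n$ vertices and $m\ge1$ edges, stored as adjacency arrays. We write $N(v)$ for the neighborhood of $v$, $N(A)=\bigcup_{v\in A}N(v)$, $N_S(v)=N(v)\cap S$, and $\deg_S(v)=|N_S(v)|$. For a function $f$ on vertices, $f(S)=\sum_{v\in S}f(v)$.

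\subsection{Degeneracy, Density, and Related Concepts}

The \emph{degeneracy} $d$ is the least integer for which $V$ has an ordering where each vertex has at most $d$ earlier neighbors. The \emph{density} is $\mu=\max_{S\ne\emptyset}|E(G[S])|/|S|$, and the \emph{local degeneracy} $\kappa$ is the largest degeneracy of a graph $G[N(v)]$. We have $\mu\le\alpha\le d\le2\mu$ and $\kappa\le d$. By Hakimi's theorem~\cite{Hak}, $G$ has an orientation with all out-degrees at most $\lceil\mu\rceil$. We use this orientation only in the analysis.

\subsection{Model of Analysis and Randomization}

We measure work and depth in the CRCW setting with atomic increments and decrements, as in~\cite{Besta}. A processor can draw a random $O(\log n)$-bit integer from a given range in unit time. ``With high probability'' (w.h.p.) means with probability at least $1-n^{-\Omega(1)}$, for any prescribed constant in the exponent. Throughout, $\eps\le1/100$ is fixed and $1/\eps$ is an integer. Hidden constants may depend on $\eps$ and on that exponent, except that those in $O(\eps)$ are absolute.

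For a binomial variable $Y$ with mean $\beta$, we use the standard bounds
\[
\Pr[Y\ge\beta+x]\le e^{-x^2/(2\beta+2x/3)},\qquad
\Pr[Y\le\beta/2]\le e^{-\beta/8},\qquad
\E e^{\lambda Y}\le e^{\beta(e^\lambda-1)}.
\]
We also use $e^x\le1+x+x^2$ for $x\le1$.

\subsection{Compute Primitives}\label{sec:prim}

Prefix sums, and hence array compaction, take linear work and $O(\log n/\log\log n)$ depth~\cite{CV}.

\textbf{ADG}~\cite{Besta} repeatedly removes, as one \emph{layer}, all vertices of degree at most $1+\eps$ times the current average degree. It produces $O(\log n)$ layers in $O(n+m)$ work and $O(\log^2n)$ depth. Let $P[v]$ consist of $v$ and its neighbors in the same or a later layer, and let $h=\max_v|P[v]|-1$. Every edge $uv$ has $u\in P[v]$ or $v\in P[u]$, and
\begin{equation}\label{eq:h}
\mu\le d\le h\le2(1+\eps)\mu .
\end{equation}

\textbf{TRIAL} is the standard random coloring routine (see, e.g., \cite{GL,Besta}). It colors a set $S$ from a palette of size $p$, provided that each $v\in S$ has at most $p/(1+\eps)$ neighbors that are colored or in $S$. In each trial, every uncolored vertex of $S$ picks a random color, and keeps it if no neighbor has it or has just picked it.

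A trial has $O(1)$ depth and succeeds for a given vertex with probability at least $\eps/(1+\eps)$. Thus $O(\log n)$ trials suffice w.h.p. We compact the uncolored vertices and their edges after trials $1,2,4,\dots$, so a vertex is processed in at most twice as many trials as it needs. The expected work is $O(|S|+\deg(S))$, and the depth is $O(\log n)$ w.h.p.

Applying TRIAL to the ADG layers from last to first, with $p=\lceil(1+\eps)h\rceil$, gives the known peeling bound.

\begin{lma}\label{lma:base}
A graph of density $\mu$ can be colored with at most $(2+5\eps)\mu+1$ colors, in $O(n+m)$ expected work and $O(\log^2n)$ depth w.h.p.
\end{lma}

\section{Parallel Multicoloring by Local Search}\label{sec:multi}

Fix integers $b\le T$ and put $\rho=b/T$. A \emph{multicoloring} of a graph $F$ is a list $X_1,\dots,X_T$ of independent sets in which every vertex $v$ has \emph{load} $\ell(v)=|\{i:v\in X_i\}|$ at most $b$. The \emph{deficit} of $v$ is $w(v)=b-\ell(v)$, and $v$ is \emph{short} if $w(v)\ge\eps b$. Our aim is a multicoloring with few short vertices. In this section, neighborhoods refer to $F$.

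\subsection{Local Search in Bounded-Degree Graphs (SWAP)}

SWAP receives disjoint vertex sets $S$ and $H$, where $F[S]$ has maximum degree at most $D$, and a multicoloring with all $X_i\subseteq H$. It adds vertices of $S$ and leaves the sets $X_i\cap H$ unchanged.

A vertex $v\in S$ is \emph{eligible for $i$} if $w(v)>0$, $v\notin X_i$, and $v$ has no neighbor in $X_i\cap H$. A \emph{move at} $u\in S$ selects an index $i$ and a nonempty independent set $A\subseteq N_S(u)\cup\{u\}$ of vertices eligible for $i$. It replaces $X_i$ by $(X_i\setminus N(A))\cup A$. The move is \emph{improving} if it decreases
\[
\Phi=\sum_{v\in S}w(v)^2 .
\]
We call $u$ \emph{unstable} if there is an improving move at $u$. A move changes $\Phi$ by $2w(N(A)\cap X_i)-2w(A)+|A|+|N(A)\cap X_i|$. Hence every move at a stable vertex satisfies
\begin{equation}\label{eq:stable}
w(A)\le w(N(A)\cap X_i)+D^2 .
\end{equation}

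\begin{alg}[SWAP]
Choose a number uniformly from $\{0,\dots,\tau-1\}$, and repeat the following that many times.
\begin{enumerate}
\item Every unstable vertex flips a fair coin.
\item A vertex performs one of its improving moves if it got heads and no other vertex within distance $4$ in $F[S]$ did.
\end{enumerate}
\end{alg}

\hd{Design Details}
The parameters are an integer $D\ge1$, a tolerance $\eta\in(0,1)$, and a rational $\rho$, all constant. Put
\[
\delta=\frac{\eps}{4},\qquad \Lambda=\frac{D}{\delta},\qquad \theta=\frac{\eps^2}{6(D+1)} .
\]
Choose an integer $J$ with $(1+\theta)^{J-1}\ge1/\eta$. Then choose an integer $b\ge\Lambda^J/\eps$ such that $T=b/\rho$ is an integer, and set $\tau=\lceil2^{(D+1)^4}b^2/(\theta\eta)\rceil$.

\hd{Depth, Work}
We do not wait for a local optimum. A random stopping time leaves few unstable vertices.

\begin{lma}\label{lma:conv}
SWAP maintains a multicoloring and takes $O(1)$ depth and $O(|S|+\deg(S))$ work. The final set $I$ of unstable vertices satisfies $\E|I|\le\theta\eta|S|$.
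\end{lma}
\begin{proof}
One round of concurrent writes records which indices are blocked by $H$ at each vertex. After that, a vertex has only constantly many moves to inspect. A move reads and changes the ball of radius $2$ around its center, and the balls of simultaneous moves are disjoint. So the moves do not interfere, and each lowers the integer $\Phi$ by at least $1$.

An unstable vertex moves with probability at least $2^{-(D+1)^4}$, and $0\le\Phi\le b^2|S|$. The expected numbers of unstable vertices after $0,\dots,\tau-1$ steps therefore sum to at most $2^{(D+1)^4}b^2|S|$. Divide by $\tau$.
\end{proof}

\hd{Quality}
We first prove the two-set inequality. We will apply it to the symmetric difference of two sets $X_i$, with $g(v,u)$ measuring the gain from inserting $v$ if its neighbor $u$ could be evicted for free. Gains of this kind also appear in Berman's analysis of weighted local search~\cite{Ber}.

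\begin{lma}\label{lma:two}
Let $F'$ be a graph with vertex weights $w\ge t>0$. Let a number $g(v,u)\in[0,w(v)]$ be given for every ordered pair of adjacent vertices. With neighborhoods taken in $F'$, call $v$ \emph{sound} if
\begin{itemize}
\item[(a)] $v$ has a neighbor;
\item[(b)] $g(v,u)\ge w(v)-w(N(v)\setminus\{u\})-\delta t$ for every $u\in N(v)$;
\item[(c)] $\sum_{u\in N(v)}g(u,v)\le w(v)+\delta t$.
\end{itemize}
Then, summing over ordered adjacent pairs,
\begin{equation}\label{eq:two}
(1-\delta)\cdot\#\{\text{sound vertices}\}\le|E(F')|+\frac12\sum_{(v,u)}\frac{g(v,u)}{w(u)} .
\end{equation}
\end{lma}
\begin{proof}
Order the vertices by weight, breaking ties arbitrarily. An edge with lighter end $x$ and heavier end $y$ pays
\[
\frac12\left(1+\frac{g(x,y)}{w(x)}\right)\ \text{to } x,
\qquad
\frac12\left(1-\frac{g(x,y)}{w(x)}+\frac{g(x,y)}{w(y)}+\frac{g(y,x)}{w(x)}\right)\ \text{to } y .
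\]
The payments sum to the right side of \eqref{eq:two}. The lighter end receives at least $1/2$. The first three terms in the second bracket form a convex combination of $1$ and $w(x)/w(y)$, so the heavier end receives at least $w(x)/(2w(y))$. It remains to show that a sound vertex $v$ receives at least $1-\delta$.

If $v$ has at least two heavier neighbors, it receives at least $1$. If it has exactly one, say $u$, then by (b) it receives at least
\[
\frac12+\frac{g(v,u)+w(N(v)\setminus\{u\})}{2w(v)}\ge1-\frac\delta2 .
\]

Otherwise all its neighbors are lighter. By (a) there is a heaviest neighbor $z$. Put $\Gamma=\sum_{u\in N(v)}g(u,v)$. Twice the amount received by $v$ is at least
\begin{align*}
\sum_{u\in N(v)}\frac{w(u)-g(u,v)}{w(u)}+\frac{\Gamma}{w(v)}+\frac{g(v,z)}{w(z)}
&\ge\frac{w(N(v))-\Gamma+g(v,z)}{w(z)}+\frac{\Gamma}{w(v)}\\
&\ge1+\frac{w(v)+\delta t-\Gamma}{w(z)}-\frac{2\delta t}{w(z)}+\frac{\Gamma}{w(v)},
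\end{align*}
where the second step uses (b). By (c), the numerator $w(v)+\delta t-\Gamma$ is nonnegative, so we may replace its denominator by $w(v)\ge w(z)$. The expression is then at least $2-2\delta$.
\end{proof}

Now fix any orientation of $F$, with out-degrees $o(v)$, and any reals $a,c\ge0$ with
\begin{equation}\label{eq:slack}
\rho\,(1+a+c/2)\le1-\eps .
\end{equation}
Let $Z$ be the set of $v\in S$ such that $o(v)>a$ or $F[N_S(v)]$ has chromatic number greater than $c$. The algorithm knows none of these objects.

\begin{lma}\label{lma:short}
After SWAP, the expected number of short vertices in $S$ is at most
\[
2\eta|S|+\frac{6}{\eps^2}\Bigl((D+1)|Z|+\rho\,o(H\cup Z)\Bigr).
\]
\end{lma}
\begin{proof}
Fix the final multicoloring.

\emph{Step 1: a thin layer of deficits.}
Let $S_j=\{v\in S:w(v)\ge\Lambda^j\}$. All short vertices lie in $S_J$. If $|S_{j-1}|>(1+\theta)|S_j|$ for all $2\le j\le J$, then $|S_J|\le\eta|S|$.

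Otherwise, fix $2\le j\le J$ with $|S_{j-1}\setminus S_j|\le\theta|S_j|$. Put $Q=S_j$ and $t=\Lambda^j$, so that $D^2\le\delta t$. We will bound $|Q|$. Let $Y$ consist of the vertices of $Q$ that belong to, or have a neighbor in, $(S_{j-1}\setminus Q)\cup I\cup Z$. Then
\begin{equation}\label{eq:Y}
|Y|\le(D+1)(\theta|Q|+|I|+|Z|).
\end{equation}
For $v\in Q\setminus Y$, every neighbor in $S\setminus Q$ has deficit below $t/\Lambda$, so
\begin{equation}\label{eq:light}
w(N_S(v)\setminus Q)\le\delta t .
\end{equation}
If such a $v$ is eligible for $i$, then \eqref{eq:stable} with $A=\{v\}$ gives $t\le w(v)\le w(N_Q(v)\cap X_i)+2\delta t$. Hence
\begin{equation}\label{eq:dom}
\text{every $v\in Q\setminus Y$ that is eligible for $i$ has a neighbor in $Q\cap X_i$.}
\end{equation}

\emph{Step 2: gains.}
If $v\in Q\setminus Y$ is eligible for $i$ and $u\in N_Q(v)\cap X_i$, put
\[
g_i(v,u)=\max\bigl\{0,\ w(v)-w\bigl((N(v)\cap X_i)\setminus\{u\}\bigr)\bigr\}.
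\]
Put $g_i(v,u)=0$ in all other cases. For $u\in Q\cap X_i$ and every independent $A\subseteq N_S(u)$, we claim that
\begin{equation}\label{eq:gain}
\sum_{v\in A}g_i(v,u)\le w(u)+\delta t,
\qquad
\sum_{v\in N_S(u)}\frac{g_i(v,u)}{w(u)}\le(1+\delta)c .
\end{equation}
If $u\in I\cup Z$, all terms vanish by the definition of $Y$. Otherwise, apply \eqref{eq:stable} to the vertices of $A$ with positive gain. The deficit they would evict is at most $w(u)+\sum_v w((N(v)\cap X_i)\setminus\{u\})$, which gives the first inequality. For the second, split $N_S(u)$ into at most $c$ independent sets and use $w(u)\ge t$.

\emph{Step 3: comparing all pairs.}
For each unordered pair $i\ne i'$, let $F'=F[Q\cap(X_i\triangle X_{i'})]$. On an edge with $v\in X_{i'}$ and $u\in X_i$, set $g(v,u)=g_i(v,u)$ and $g(u,v)=g_{i'}(u,v)$.

Suppose that $v\in(Q\setminus Y)\cap X_{i'}$ is eligible for $i$. Its neighborhood in $F'$ is exactly the independent set $N_Q(v)\cap X_i$. Thus $v$ is sound: (a) is \eqref{eq:dom}, (b) follows from \eqref{eq:light}, and (c) is the first part of \eqref{eq:gain} for the index $i'$.

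We sum \eqref{eq:two} over all pairs. Put $\sigma=\ell(Q)$. A vertex $v\in Q$ lies in $\ell(v)$ sets and is eligible for at least $T-b-b\deg_H(v)$ indices. An edge $uv$ of $F[Q]$ occurs in $\ell(u)\ell(v)$ of the graphs $F'$. A term $g_i(v,u)/w(u)$ occurs in $\ell(v)\le b$ of them, and there are $\sigma$ pairs $(i,u)$ with $u\in Q\cap X_i$. With the second part of \eqref{eq:gain}, we obtain
\[
(1-\delta)T\sigma-b\sigma-b\sum_{v\in Q}\ell(v)\deg_H(v)-bT|Y|
\le\sum_{uv\in E(F[Q])}\ell(u)\ell(v)+\frac{(1+\delta)c}{2}\,b\sigma .
\]
Charging each edge to its tail in the orientation gives
\[
\sum_{uv\in E(F[Q])}\ell(u)\ell(v)+b\sum_{v\in Q}\ell(v)\deg_H(v)
\le b\sum_{v\in Q}\ell(v)o(v)+b^2o(H)\le ab\sigma+b^2o(H\cup Z).
\]
Put $\xi=|Y|+\rho\,o(H\cup Z)$. Combining the two displays, dividing by $T$, and using \eqref{eq:slack}, we get $(1-\delta)\sigma\le(1+\delta)(1-\eps)\sigma+b\xi$. As $\delta=\eps/4$,
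\begin{equation}\label{eq:sigma}
\sigma\le2b\xi/\eps .
\end{equation}

\emph{Step 4: from the load of $Q$ to its size.}
Let $v\in Q\setminus Y$. By \eqref{eq:dom}, every $X_i$ contains $v$ or a neighbor of $v$ in $Q\cup H$. The vertex $v$ and its out-neighbors account for at most $b(1+a)\le(1-\eps)T$ indices. So its in-neighbors in $Q\cup H$ have total load at least $\eps T$. Summing over $v$,
\[
\eps T\,|Q\setminus Y|\le\sum_{u\in Q\cup H}\ell(u)o(u)\le a\sigma+b\,o(H\cup Z).
\]
By \eqref{eq:sigma} and $ab\le T$, this gives $|Q|\le3\xi/\eps^2$. Substitute \eqref{eq:Y}. The coefficient of $|Q|$ on the right is $1/2$, so
\[
|Q|\le\frac{|I|}{\theta}+\frac6{\eps^2}\Bigl((D+1)|Z|+\rho\,o(H\cup Z)\Bigr).
\]
In both cases of Step~1, the number of short vertices is at most $\eta|S|$ plus the right side of this inequality. Take expectations and apply Lemma~\ref{lma:conv}.
\end{proof}

\subsection{Vertex Priorities and Unbounded Degrees (W-SWAP)}

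Now let $F$ have arbitrary degrees and integer \emph{priorities} $1\le W(v)\le n^{O(1)}$. We want $\sum_vW(v)w(v)$ to be small. We separate the priorities by randomly placed gaps, using the standard shifting technique. This works because the coefficient of $o(H)$ in Lemma~\ref{lma:short} depends on neither $\eta$ nor $D$. For a large integer constant $K$, fixed in Lemma~\ref{lma:round}, set
\[
B=\eps^{-3},\qquad \eta=\eps B^{-1/\eps},\qquad D=K/\eta,\qquad \rho=(1-5\eps)/K .
\]

\begin{alg}[W-SWAP]
Start with all $X_i$ empty.
\begin{enumerate}
\item Choose a uniform offset $f\in\{0,\dots,1/\eps-1\}$, and let $e(v)=\lfloor\log_BW(v)\rfloor+f$. \emph{Skip} $v$ if $1/\eps$ divides $e(v)$.
\item Group the other vertices into \emph{classes} by the value $\lfloor\eps\,e(v)\rfloor$.
\item Process the classes from highest to lowest. For a class $\mathcal C$, run SWAP with $S=\{v\in\mathcal C:\deg_{\mathcal C}(v)\le D\}$ and with $H$ the union of the higher classes.
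\end{enumerate}
\end{alg}

\hd{Depth, Work}
There are $O(\log n)$ classes. Grouping the vertices by counting sort and building all graphs $F[S]$ takes $O(\log n)$ depth. Each class then takes $O(1)$ depth. The total is $O(\log n)$ depth and $O(|V(F)|+|E(F)|+\log n)$ work.

\hd{Quality}
Again fix an orientation and numbers $a,c$ satisfying \eqref{eq:slack}. A vertex $v$ of a class $\mathcal C$ is \emph{bad} if $\deg_{\mathcal C}(v)\le D$ and, in addition, $o(v)>a$ or $F[N_{\mathcal C}(v)]$ has chromatic number greater than $c$.

\begin{lma}\label{lma:weighted}
After W-SWAP,
\[
\E\sum_vW(v)\frac{w(v)}b\le\sum_vW(v)\left(4\eps+\frac{14\eps\,o(v)}K+\frac{6\,(D+1+o(v))}{\eps\eta}\Pr[v\text{ is bad}]\right).
\]
\end{lma}
\begin{proof}
Vertices that are not short contribute at most $\eps W(V(F))$. Skipped vertices contribute at most the same in expectation.

Now fix the offset. Let $W_{\mathcal C}$ be the largest priority in a class $\mathcal C$, so $W_{\mathcal C}\le(\eps/\eta)W(v)$ for all $v\in\mathcal C$. At most $2o(\mathcal C)/D$ vertices of $\mathcal C$ lie outside $S$. They contribute at most $\sum_{v\in\mathcal C}W(v)\cdot2\eps\,o(v)/K$.

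For the short vertices of $S$, multiply the bound of Lemma~\ref{lma:short} by $W_{\mathcal C}$. The term $2\eta|S|$ gives at most $2\eps W(\mathcal C)$. The set $Z$ consists of the bad vertices of $\mathcal C$, and the terms involving $Z$ give at most the last term of the claim.

Finally, the numbers $W_{\mathcal C}$ over all classes below a vertex $u$ sum to at most $W(u)(B^{-1}+B^{-2}+\cdots)\le2\eps^3W(u)$. Hence the terms involving $H$ give at most $\sum_uW(u)\cdot12\eps\,o(u)/K$ in total.
\end{proof}

\section{Parallel Graph Coloring}\label{sec:col}

\subsection{Coloring by Sampling and Local Search (NIB-SWAP)}

We color $G$ in $O(\log n)$ rounds, in the style of the R\"odl nibble~\cite{Rodl,MR}. Each round draws $q$ sparse random parts, multicolors them, and gives a new color to one independent set in each part.

A vertex whose load is below $b$ could be colored too rarely. We compensate by sometimes \emph{rejecting} it, so that all remaining vertices leave with exactly the same probability. Every fixed set then shrinks at the same rate, including sets that the algorithm cannot compute. Exponential priorities, as in the multiplicative weights method~\cite{AHK}, keep the rejected vertices sparse. Few additional colors are needed for them.

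\hd{Design Details}
The routine receives an integer guess $k$ for $\mu+\kappa/2$, with $h/3\le k\le3h$. Let $\gamma\ge1$ be a constant that controls the failure probability, and set
\[
\lambda=\frac{\gamma\ln n}{\eps k},\qquad
q=\left\lfloor\frac{\eps^5}{100K^2\lambda}\right\rfloor,\qquad
s_r=1-\frac{(1-5\eps)qr}{k},\qquad
p_r=\frac{K}{ks_r}.
\]
We assume $k\ge C_0\ln n$, with the constant $C_0$ large enough that $q\ge1$ and $k\ge2/\eps$. Let $R$ be the first $r$ with $s_r\le2\eps$. Since $q\le\eps k/K$, we have $s_r\ge\eps$ and $qp_r\le1$ for $r\le R$. With $\nu=3qK/\eps$, the definitions give
\begin{equation}\label{eq:par}
Rq\le\frac{k}{1-5\eps}\le2k,\qquad R=O(\log n),\qquad \lambda\nu^2\le\frac{\eps^3q}{10},\qquad \lambda\nu\le\frac{\eps^3}{10}.
\end{equation}

\begin{alg}[NIB-SWAP with guess $k$]\label{alg:nib}
Let $U_0=\{v:\deg(v)>h/6\}$ and $L_0=\emptyset$. For $r=0,\dots,R-1$:
\begin{enumerate}
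\item Independently put each $v\in U_r$ into at most one of the parts $V_1,\dots,V_q$, choosing each part with probability $p_r$. Let $F$ be the disjoint union of the graphs $G[V_j]$.
\item Let $\psi_r(v)=\exp(\lambda|P[v]\cap L_r|)$ and $W(u)=\sum_{v:\,u\in P[v]}\lceil\psi_r(v)\rceil$. Run W-SWAP on $F$ with priorities $W$.
\item Give each vertex $v$ of $F$ exactly $w(v)$ \emph{dummy} indices, chosen among the $i$ with $v\notin X_i$.
\item Draw one uniform $i\in\{1,\dots,T\}$. For each $j$, give the color $(r,j)$ to $X_i\cap V_j$. Reject the vertices for which $i$ is a dummy index.
\item Obtain $U_{r+1}$ by deleting the colored and rejected vertices from $U_r$. Obtain $L_{r+1}$ by adding the rejected vertices to $L_r$.
\end{enumerate}
Then color $G[L_R\cup U_R]$ with new colors by Lemma~\ref{lma:base}. Enlarge the total palette to $\lceil h/3\rceil$ colors if it is smaller, and color $V\setminus U_0$ from this palette by TRIAL.
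\end{alg}

The output is a proper coloring for every guess $k$.

\hd{Coloring Quality}
In the next three lemmas, assume $k\ge\mu+\kappa/2$. Fix an orientation of $G$ with out-degrees at most $\lceil\mu\rceil$, and a degeneracy ordering of each $G[N(v)]$. Let $\mathcal A$ be the family of the following sets:
\begin{itemize}
\item the out-neighborhoods $N^+(v)$, of size at most $\lceil\mu\rceil$;
\item for each $v$ and $x\in N(v)$, the set $A(v,x)$ of earlier neighbors of $x$ in $G[N(v)]$, of size at most $\kappa$;
\item the sets $P[v]$.
\end{itemize}
There are at most $2n+2m$ sets, and each has size at most $3k$ by \eqref{eq:h}. We call $U_r$ \emph{balanced} if $|A\cap U_r|\le s_r(|A|+\eps k)$ for all $A\in\mathcal A$.

Given the history before round $r$, the number $Y_A$ of vertices of $A$ sampled in that round is binomial with mean at most $3k\,qp_r\le\nu$. In particular, $\E Y_A^2\le2\nu^2$.

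\begin{lma}\label{lma:bal}
The sets $U_0,\dots,U_R$ are all balanced w.h.p.
\end{lma}
\begin{proof}
A sampled vertex leaves for exactly $b$ of the $T$ indices. So each $v\in U_r$ leaves with probability $qp_r\rho=1-s_{r+1}/s_r$, and $M_r=|A\cap U_r|/s_r$ is a martingale with $M_0\le|A|$.

Condition on the history. If $z\le Y_A$ vertices of $A$ leave in round $r$, the increment is $(\E z-z)/s_{r+1}$. It is at most $\nu/\eps\le1/\lambda$, and its second moment is at most $2\nu^2/\eps^2$. By \eqref{eq:par},
\[
\E e^{\lambda(M_{r+1}-M_r)}\le1+2\lambda^2\nu^2/\eps^2\le e^{\eps\lambda q/5}.
\]
Iterating, and using $Rq\le2k$ and Markov's inequality, we get $\Pr[M_r>M_0+\eps k]\le e^{-3\eps\lambda k/5}=n^{-3\gamma/5}$. Take a union bound over $A$ and $r$, with $\gamma$ large.
\end{proof}

\begin{lma}\label{lma:round}
Let $K$ be large enough in terms of $\eps$. Given any history for which $U_r$ is balanced,
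\[
\E\,W(L_{r+1}\setminus L_r)\le\frac{33\eps q}{ks_r}\,W(U_r).
\]
\end{lma}
\begin{proof}
Orient $F$ as in $G$, and put
\[
a=K\lceil\mu\rceil/k+2\eps K,\qquad c=K\kappa/k+2\eps K+1 .
\]
For $K\ge3/\eps$, we have $1+a+c/2\le K+K/k+3\eps K+3/2\le(1+4\eps)K$. So \eqref{eq:slack} holds.

Fix the offset of W-SWAP. This defines classes on all of $U_r$, independently of the sampling. Condition also on $v\in V_j$. For $A\in\mathcal A$ with $v\notin A$, the number $|A\cap V_j|$ is binomial with mean at most $K|A|/k+\eps K$. In particular, $\E\,o(v)\le2K$.

For the sets $N^+(v)$ and $A(v,x)$, the mean is at most $3K$. It is therefore exceeded by $\eps K$ with probability at most $\pi=e^{-\eps^2K/7}$. Hence $\Pr[o(v)>a]\le\pi$. Since $x\notin A(v,x)$, we also have
\[
\Pr\bigl[\,|A(v,x)\cap V_j|>c-1\bigm|x\in V_j\,\bigr]\le\pi .
\]
If this last event occurs for no neighbor $x\in V_j$ in the class of $v$, then these neighbors can be colored greedily with at most $c$ colors.

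Let $\beta$ be the expected number of these neighbors. If $\beta\le2D$, a union bound shows that $v$ is bad with probability at most $(1+2D)\pi$. If $\beta>2D$, then $v$ has at most $D$ such neighbors with probability at most $e^{-D/4}\le\pi$. In both cases, $v$ is bad with probability at most $3D\pi$.

We have $\E(D+1+o(v))^2\le(5D)^2$. By the Cauchy--Schwarz inequality, the last term in Lemma~\ref{lma:weighted} has expectation at most $30D\sqrt{3D\pi}/(\eps\eta)$. Here $D=K/\eta$, and $\eta$ depends only on $\eps$, while $\pi$ decays exponentially in $K$. \emph{We fix $K\ge3/\eps$ so that this quantity is at most $\eps$.}

Each vertex of $U_r$ is sampled with probability $qp_r$, so Lemma~\ref{lma:weighted} gives
\[
\E\sum_{v\in V(F)}W(v)\frac{w(v)}b\le(4\eps+28\eps+\eps)\,qp_r\,W(U_r).
\]
A sampled vertex is rejected with probability $\rho\,w(v)/b$, and $\rho p_r\le1/(ks_r)$. The claim follows.
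\end{proof}

\begin{lma}\label{lma:left}
The graph $G[L_R\cup U_R]$ has density at most $540\eps k$ w.h.p.
\end{lma}
\begin{proof}
Let $\Psi_r=\sum_{v\in V}\psi_r(v)$, so $\Psi_0=n$. Condition on a history with $U_r$ balanced. Then
\[
W(U_r)\le2\sum_v\psi_r(v)\,|P[v]\cap U_r|\le8ks_r\Psi_r .
\]
Let $z_v=|P[v]\cap(L_{r+1}\setminus L_r)|$. By Lemma~\ref{lma:round},
\[
\E\sum_v\psi_r(v)z_v\le\E\,W(L_{r+1}\setminus L_r)\le264\,\eps q\,\Psi_r .
\]
We have $z_v\le Y_A$ for $A=P[v]$, and $e^x-1-x$ increases for $x\ge0$. The bound on the binomial moment generating function and \eqref{eq:par} give
\[
\E\bigl[e^{\lambda z_v}-1-\lambda z_v\bigr]\le\E\bigl[e^{\lambda Y_A}-1-\lambda Y_A\bigr]\le\lambda^2\nu+(2\lambda\nu)^2\le\eps\lambda q .
\]
Since $\psi_{r+1}(v)=\psi_r(v)e^{\lambda z_v}$, it follows that $\E\Psi_{r+1}\le(1+265\eps\lambda q)\Psi_r$.

Let $\mathcal E_r$ be the event that $U_0,\dots,U_{r-1}$ are balanced. Induction on $r$ gives $\E[\Psi_R\mathbf 1_{\mathcal E_R}]\le n\,e^{530\eps\lambda k}$. Recall that $e^{\eps\lambda k}=n^\gamma\ge n$. By Markov's inequality and Lemma~\ref{lma:bal}, w.h.p.\ $\Psi_R\le e^{532\eps\lambda k}$ and $U_R$ is balanced.

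In that case, every $v$ has $|P[v]\cap L_R|\le532\eps k$ and $|P[v]\cap U_R|\le8\eps k$. Every edge $uv$ has $u\in P[v]$ or $v\in P[u]$, so each $S\subseteq L_R\cup U_R$ spans at most $540\eps k|S|$ edges.
\end{proof}

\hd{Depth, Work}
Although there are $O(\log n)$ rounds, each adjacency array is scanned only $O(1)$ times in expectation.

\begin{lma}\label{lma:time}
For every admissible guess $k$, Algorithm~\ref{alg:nib} takes $O(n+m)$ expected work and $O(\log^2n)$ depth w.h.p.
\end{lma}
\begin{proof}
We maintain the counters $|P[v]\cap L_r|$ by atomic increments, and tabulate $\lceil e^{\lambda j}\rceil$ for $0\le j\le h+1$. As $\lambda(h+1)=O(\log n)$, all priorities are $n^{O(1)}$.

Priorities are needed only for sampled vertices. Computing them, building $F$, and updating the counters all require scanning only the adjacency arrays of sampled vertices. So round $r$, including W-SWAP, takes $O(\log n)$ depth and $O(|U_r|+\log n+\deg_G(V(F)))$ work.

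A vertex of $U_0$ lies in $U_r$ with probability $s_r$. Its expected number of samplings is therefore $\sum_{r<R}s_rqp_r=RqK/k\le2K$. Moreover, $|U_r|\le|U_0|\le12m/h=O(m/\log n)$. The $R=O(\log n)$ rounds thus take $O(n+m)$ expected work and $O(\log^2n)$ depth. The two final steps meet the stated bounds by Section~\ref{sec:prim}.
\end{proof}

Trying all guesses gives our main result.

\begin{thm}\label{thm:main}
For every fixed $\eps>0$ there are a constant $C$ and a randomized CRCW algorithm that properly colors any graph in $O(n+m)$ expected work and $O(\log^2n)$ depth w.h.p. It always uses at most $(2+\eps)\mu+1$ colors. If $d\ge C\log n$, then w.h.p.\ it uses at most
\[
(1+\eps)(\mu+\kappa/2)
\]
colors. On every graph, it uses at most $(3/2+\eps)d+O(\log n)$ colors w.h.p. It needs no knowledge of $d$, $\mu$, or $\kappa$.
\end{thm}
\begin{proof}
Run ADG and compute the coloring of Lemma~\ref{lma:base}. If $h<3C_0\ln n$, return this coloring. In this case $d<3C_0\ln n$ by \eqref{eq:h}, and $O(\log n)$ colors are used.

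Otherwise, also run Algorithm~\ref{alg:nib} for each $k=\lceil(1+\eps)^jh/3\rceil\le3h$ with $j\ge0$, and return the coloring with the fewest colors. There are $O(1)$ guesses, so Lemma~\ref{lma:time} bounds the work and depth.

By \eqref{eq:h}, the number $k^*=\mu+\kappa/2$ lies in $[h/3,2h]$. So some guess satisfies $k^*\le k\le(1+\eps)k^*+1$. For this guess, the rounds use at most $Rq\le k/(1-5\eps)$ colors. By Lemmas~\ref{lma:base} and~\ref{lma:left}, the set $L_R\cup U_R$ uses $O(\eps)k$ further colors w.h.p. The last step enlarges the palette to at most $\lceil h/3\rceil\le k$ colors, if at all.

The total is $(1+O(\eps))k^*$, and $k^*\le3d/2$. Dividing $\eps$ by an absolute constant completes the proof.
\end{proof}

\subsection{Comparison to Other Coloring Algorithms}\label{sec:cmp}

Table~\ref{tab:cmp} compares the guarantees. Since $\mu+\kappa/2\le2\mu\le2\alpha$, our bound is never asymptotically worse than those based on peeling. For $d\ge C\log n$, it gives $(1+O(\eps))d$ colors when $\kappa\le\eps d$, and also when $d\ge(2-\eps)\mu$.

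\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Algorithm & Colors & Depth or rounds & Work\\
\midrule
Smallest-last~\cite{MB} & $d+1$ & sequential & $O(n+m)$\\
Barenboim--Elkin~\cite{BE} & $(2+\eps)\alpha+1$ & $O(\alpha\log n)$ rounds & ---\\
Ghaffari--Lymouri~\cite{GL} & $(2+\eps)\alpha+O(\log n\log\log n)$ & $O(\log n)$ rounds & ---\\
Aboulker et al.~\cite{ABBE} & $2\alpha$, for $\alpha\ge2$ & $O(\alpha^4\log^3n)$ rounds & ---\\
JP-ADG~\cite{Besta} & $2(1+\eps)d+1$ & $d\cdot\log^{O(1)}n$ & $O(n+m)$\\
DEC-ADG~\cite{Besta} & $(2+\eps)d$, analyzed for $4<\eps\le8$ & $O(\log d\log^2n)$ & $O(n+m)$\\
\midrule
\textbf{NIB-SWAP} & $(3/2+\eps)d+O(\log n)$ & $O(\log^2n)$ & $O(n+m)$\\
\bottomrule
\end{tabular}
\smallskip
\caption{Coloring guarantees. Rounds refer to the distributed LOCAL model. Randomized bounds hold in expectation or w.h.p.}
\label{tab:cmp}
\end{table}

Two classical families show that the bound is tight in terms of $\mu$ and $\kappa$.

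\begin{clm}\label{clm:tight}
For every integer $s\ge1$, there are graphs on $O(s)$ vertices with $(\mu,\kappa)=(s,2s-1)$ and with $(\mu,\kappa)=(s,s-1)$ that need at least $\mu+\kappa/2+3/2$ colors.
\end{clm}
\begin{proof}
The first graph is $K_{2s+1}$. For the second, join two elements of $\mathbb Z_{3s+2}$ if their cyclic distance is at most $s$. This graph is $2s$-regular, so $\mu=s$. In the ordering $-s,\dots,-1,1,\dots,s$ of $N(0)$, each vertex has at most $s-1$ earlier neighbors, and $\{1,\dots,s\}$ is a clique. So $\kappa=s-1$. Three independent vertices would need a cycle of length at least $3s+3$. Hence at least $(3s+2)/2$ colors are necessary.
\end{proof}

Any valid bound of the form $x\mu+y\kappa+O(\log n)$ must therefore have $x+2y\ge2$ and $x+y\ge3/2$. Our coefficients $(x,y)=(1,1/2)$ meet both with equality. Moreover, no argument that uses only $\mu\le d$ and $\kappa\le d$ can go below $3d/2$. This is not a lower bound in terms of the degeneracy itself, since the second graph has degeneracy $2s$.

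\section{Related Work}

\textbf{Parallel and distributed coloring.} The closest algorithms are those in Table~\ref{tab:cmp}. We use ADG~\cite{Besta} only to define priorities, to estimate the density, and for the baseline coloring. Bera, Chakrabarti, and Ghosh~\cite{BCG} come close to $d$ colors in streaming and massively parallel models. They partition the vertices at random to reduce the degeneracy, an idea that our sampling shares. Each part is then colored sequentially, so their method does not give polylogarithmic depth. For maximum degree $\Delta$, deterministic $(\Delta+1)$-coloring with linear work and polylogarithmic depth was recently obtained by Ghaffari and Jiang~\cite{GJ} and by Hutton and Melrod~\cite{HM}.

\textbf{Reed-type bounds.} Reed~\cite{Reed} conjectured that $\lceil(\Delta+1+\omega)/2\rceil$ colors always suffice, where $\omega$ is the clique number. Fajtlowicz~\cite{Faj} proved the corresponding bound for independent sets, and the fractional version appears in Molloy and Reed~\cite[Ch.~21]{MR}. Their counting of private neighbors is the unweighted ancestor of Lemma~\ref{lma:two}. Kelly and Postle~\cite{KP} study analogues with average degree. A recent preprint of Murff and Arsiwalla~\cite{MA} obtains $\lceil(3(\Delta+1)+\omega)/4\rceil$ colors. Our bound has Reed's shape, with $2\mu\le\Delta$ in place of $\Delta$ and $\kappa\ge\omega-2$ in place of $\omega$. It does not imply his conjecture.

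\section{Conclusion}

Linear work and $O(\log^2n)$ depth suffice to color a graph with $(3/2+\eps)d+O(\log n)$ colors. The P-hardness of approximating the degeneracy therefore limits vertex orderings, but it does not force $2d$ colors.

Two questions remain open. The first is whether $(1+\eps)d+O(\log n)$ colors are achievable in polylogarithmic depth. By Claim~\ref{clm:tight}, this would require using more about $d$-degenerate graphs than their density and their single neighborhoods. The second is whether the additive $O(\log n)$ term can be removed. It enters our proof only through the bounds in Section~\ref{sec:col} that must hold for all neighborhoods at once, and through the work bound.

\end{document}
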